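\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\title{\textbf{The complete set of differential equations for the Abelian functions associated with an algebraic curve}}
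\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\subsubsection*{Abstract}
We determine all the algebraic differential equations satisfied by the Kleinian $\wp$-functions of an arbitrary curve of any genus. They are generated by the coefficients of one explicit identity, of degree three and order four, which in genus one reduces to the two equations of Weierstrass. The order cannot be lowered, and for $(n,s)$-curves the result holds over the ring of polynomials in the curve constants. We show that the 2-index and 3-index $\wp$-functions always generate the ring of Abelian functions with poles on the theta divisor, and we give cubic equations for the affine Jacobian of every curve. We also prove that every algebraic differential equation for a Riemann $\theta$-function is a polynomial consequence of its Hirota bilinear equations, and that for a Jacobian all of these come from the KP hierarchy.

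\section{Introduction}

The Weierstrass function $\wp=-(\log\sigma)''$ of the curve $Y^2=4X^3-g_2X-g_3$ satisfies
\begin{align}
(\wp')^2 &= 4\wp^3-g_2\wp-g_3, \label{W1}\\
\wp'' &= 6\wp^2-\tfrac12 g_2. \label{W2}
\end{align}
These two equations are complete. Any polynomial relation between $\wp$ and its derivatives can be obtained from them by differentiating, multiplying and adding. For a curve of genus $g$ the function $\sigma$ has $g$ variables, and $\wp$ is replaced by the Kleinian functions
\[
\wp_{ij}=-\p_i\p_j\log\sigma,\qquad \wp_{ijk}=-\p_i\p_j\p_k\log\sigma,\qquad\dots
\]
The purpose of this paper is to find a complete set of equations for these functions, for every curve.

The hyperelliptic case is well understood through the work of Baker \cite{Ba}, the construction of Jacobi and Mumford \cite{Mu}, and the theory of Buchstaber, Enolskii and Leykin \cite{BEL}; see \cite{Bu} for a recent contribution. Other curves have mostly been treated one family at a time. Equations for the trigonal curves of genus three and four were computed in \cite{EEMOP,BEGO,EEO}, and those for the cyclic tetragonal curve of genus six by England and Eilbeck \cite{EE}. These papers find relations for the 4-index functions, relations quadratic in the 3-index functions, and relations bilinear in the 2-index and 3-index functions. The lists grow quickly with the genus.

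The general problem, of constructing all the differential relations for a given curve, was posed by Eilbeck, Enolski and Gibbons \cite{EEG}. They compared three ways of producing relations, two of which use the KP hierarchy. An account of the function fields of plane curves is given in \cite{Be}. We know of no earlier list that has been proved to generate all the relations for an arbitrary curve.

Our main result is that one identity is enough. Let $\nu_i(x)dx$ be the holomorphic differentials and $B(x,y)dxdy$ the fundamental differential of the second kind. Put
\[
\Omega=B(x,y)-\sum_{i,j}\wp_{ij}(u)\nu_i(x)\nu_j(y),\qquad
\nabla_x=\frac{\p}{\p x}+\sum_i\nu_i(x)\frac{\p}{\p u_i}.
\]
Then $\Omega$ satisfies the equation of Liouville type
\begin{equation}\label{main}
\nabla_x\nabla_y\log\Omega+2\Omega=0 .
\end{equation}
We prove in Theorem \ref{complete} that every relation between the $\wp$-functions follows from the coefficients of (\ref{main}), in the same sense as for (\ref{W1}) and (\ref{W2}). No division or extraction of roots is needed. The proof also gives a model of the affine Jacobian of any curve, defined by one cubic identity (Theorem \ref{model}).

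We then consider the linear relations between Baker's $Q$-functions, from which many of the equations in \cite{EE} were derived. Theorem \ref{hirota} shows that such relations generate all the differential equations of $\sigma$, for any principally polarised Abelian variety. Theorem \ref{KP} shows that for a Jacobian they are spanned by the equations of the KP hierarchy. In particular the residue method of \cite{EEG} misses nothing.

Several of our tools are classical. Equation (\ref{main}) is a short consequence of a formula of Fay \cite{Fay}, so the content of the theorem is its completeness; a different two-point degeneration of Fay's identity is studied in \cite{KlP}. It is known that Fay's identity is equivalent to the KP hierarchy \cite{TT}, and that finite-dimensional orbits of the hierarchy come from curves \cite{Mul}. These results motivate Sections \ref{SECformal} and \ref{SECmodel}, where we use Krichever's correspondence \cite{SW} over an arbitrary ring. Products of Szeg\H{o} kernels were used by Ben-Zvi and Biswas \cite{BB} to study the map defined by the $\wp_{ij}$, and Anderson \cite{An} has given a different, projective, construction of Jacobians by explicit equations. The idea that the bilinear addition formula governs the differential algebra of $\theta$-functions goes back to Barsotti \cite{Bar}.

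The paper is arranged as follows. Section \ref{SECcurves} fixes the notation, and Section \ref{SECeq} derives (\ref{main}) and compares it with the known equations. In Section \ref{SECformal} we study its formal solutions, and in Section \ref{SECmodel} we construct the affine Jacobian. Completeness is proved in Section \ref{SECcomplete}. Section \ref{SECQ} treats the $Q$-functions and Section \ref{SECKP} the KP hierarchy.

\section{The curves and their $\sigma$-functions}\label{SECcurves}

Let $C$ be a smooth projective complex curve of genus $g\geq1$. Fix a point $\infty$ of $C$ and a local parameter there. We write $x,y,z,w$ both for points near $\infty$ and for the values of the parameter at these points. Choose a basis $du_i=\nu_i(z)dz$ of the holomorphic differentials and put
\[
\nu(z)=\big(\nu_1(z),\dots,\nu_g(z)\big)=\sum_{j\geq1}U_jz^{j-1},\qquad [x]=\int_0^x\nu(z)dz .
\]
Choose also a fundamental differential of the second kind. This is a symmetric bidifferential $B(x,y)dxdy$, holomorphic off the diagonal, with
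\[
B(x,y)=\frac{1}{(x-y)^2}+b(x,y),\qquad b(x,y)=\sum_{j,l\geq1}b_{jl}x^{j-1}y^{l-1}.
\]
The associated prime form is
\[
E(x,y)=(x-y)\exp\Big(-\frac12\int_y^x\!\!\int_y^x b(z,w)\,dz\,dw\Big).
\]
It is antisymmetric and satisfies $\p_x\p_y\log E=B$.

The function $\sigma(u)$ is a $\theta$-function with half-integer characteristic on the Jacobian $J=\C^g/\Lambda$, multiplied by the exponential of a quadratic form. We denote its divisor by $\Theta$. The quadratic form is matched to $B$ so that
\begin{equation}\label{fay}
\frac{\sigma(u+[x]-[y])\,\sigma(u-[x]+[y])}{\sigma(u)^2E(x,y)^2}=B(x,y)-\sum_{i,j}\wp_{ij}(u)\nu_i(x)\nu_j(y).
\end{equation}
For the normalised $B$ this is \cite[Corollary 2.12]{Fay}. Changing $B$ and the quadratic form together alters neither side.

We work over a ground ring $k$, in one of two settings.
\begin{itemize}
\item[(I)] $k=\C$, with $C$, $\nu$ and $B$ arbitrary as above.
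\item[(II)] $k=\Q[\mu]$, and $C$ is the family of $(n,s)$-curves
\[
Y^n=X^s+\sum\mu_{\alpha\beta}X^\alpha Y^\beta,\qquad \alpha n+\beta s<ns,\quad \gcd(n,s)=1 .
\]
The $\mu_{\alpha\beta}$ are indeterminates. Some may be set to zero, as for the cyclic curves, provided the general member is smooth. The local parameter is given by $X=z^{-n}$, and $\nu$, $B$ are the standard algebraic differentials.
\end{itemize}
In setting (II) the series $\nu_i$ and $b$ have coefficients in $k$, and the leading terms of the $\nu_i$ are, up to sign, distinct powers of $z$ (see \cite{N1}). So in both settings the vectors $U_j$ generate $k^g$.

Let $A_C\subset k((z))$ be the ring of functions regular away from $\infty$.

\begin{definition}
Let $R$ be a commutative $k$-algebra. A series $\varphi\in R((z))$ is \emph{global} if $\Res_{z=0}f\varphi\,dz=0$ for all $f\in A_C$.
\end{definition}

By the residue theorem each $\nu_i(z)$ is global, and so is the coefficient of each power of $y$ in $B(z,y)$. In setting (II) these statements are polynomial identities in $\mu$, which hold because they hold for the smooth fibres. When $k=R=\C$, Serre duality says that $\varphi$ is global exactly when $\varphi\,dz$ is the expansion of a differential regular away from $\infty$.

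\section{A generalisation of the Weierstrass equations}\label{SECeq}

\begin{definition}
Let $\cP$ be the polynomial ring over $k$ in symbols $\wp_I$, one for each unordered list $I$ of at least two indices from $\{1,\dots,g\}$. It has commuting $k$-linear derivations given by $\p_i\wp_I=\wp_{Ii}$. A \emph{relation} is an element of $\cP$ that vanishes when the symbols are replaced by the $\wp$-functions of $C$. In setting (II) we require this for every smooth complex fibre. The relations form an ideal $\cJ$.
\end{definition}

We use the notation
\[
\wp(x_1,\dots,x_m)=\sum\wp_{i_1\dots i_m}\nu_{i_1}(x_1)\cdots\nu_{i_m}(x_m),\qquad D_x=\sum_i\nu_i(x)\p_i .
\]
Thus $\Omega=B(x,y)-\wp(x,y)$ and $\nabla_x=\p_x+D_x$. Multiplying the left side of (\ref{main}) by $\Omega^2$ gives
\begin{equation}\label{L}
\cL=\Omega\,\nabla_x\nabla_y\Omega-\nabla_x\Omega\,\nabla_y\Omega+2\Omega^3 .
\end{equation}

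\begin{definition}
Let $\cI\subset\cP$ be the ideal generated by the coefficients of the series $(x-y)^6\cL\in\cP[[x,y]]$ and by all their derivatives.
\end{definition}

These coefficients are polynomials of degree at most three in the $\wp_{ij}$, $\wp_{ijk}$ and $\wp_{ijkl}$. Finitely many of them therefore span the rest over $k$.

\begin{proposition}\label{holds}
The $\wp$-functions satisfy $\cL=0$. That is, $\cI\subset\cJ$.
\end{proposition}
\begin{proof}
Replace $u$ by $u+[x]+[y]$. This turns $\nabla_x,\nabla_y$ into $\p_x,\p_y$, and turns $\Omega$ into
\[
\Phi=\p_x\p_y\log F,\qquad F=E(x,y)\,\sigma(u+[x]+[y]).
\]
By (\ref{fay}) we also have $\Phi=\sigma(u+2[x])\sigma(u+2[y])/F^2$. Hence $\p_x\p_y\log\Phi=-2\Phi$.
\end{proof}

\subsubsection*{Comparison with the known equations}

In genus one we have $\Omega=\wp(x-y)-\wp$, where $\wp$ denotes the symbol $\wp_{11}$. Substituting in (\ref{L}) gives
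\[
\cL=-\big(\wp''-6\wp^2+\tfrac12g_2\big)\Omega-\big((\wp')^2-4\wp^3+g_2\wp+g_3\big),
\]
so we recover (\ref{W1}) and (\ref{W2}).

In general, the parts of $\cL=0$ that are even and odd in $u$ are
\begin{align}
\wp(x,x,y)\wp(x,y,y)+\Omega\,\wp(x,x,y,y)&=2\Omega^3+\Omega\Omega_{xy}-\Omega_x\Omega_y, \label{even}\\
\Omega\big(\p_x\wp(x,y,y)+\p_y\wp(x,x,y)\big)&=\Omega_x\wp(x,y,y)+\Omega_y\wp(x,x,y). \label{odd}
\end{align}
Equation (\ref{even}) combines 4-index relations with quadratic 3-index relations. Equation (\ref{odd}) consists of bilinear relations, and is empty in genus one.

To see the behaviour on the diagonal, put $\delta=x-y$ and $h=b(x,y)-\wp(x,y)$. Then
\[
\log\Omega=-2\log\delta+\delta^2h-\tfrac12\delta^4h^2+O(\delta^6).
\]
Since $h$ is symmetric, the left side of (\ref{main}) is $\delta^2(3\nabla_x\nabla_yh-2\nabla_x^2h+6h^2)+O(\delta^3)$. So $\cL$ has at most a double pole, and its leading coefficient is the KP equation
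\[
\wp_{\nu\nu\nu\nu}+3\wp_{\nu'\nu'}-2\wp_{\nu\nu''}=6(\wp_{\nu\nu}-b)^2+3b_{xy}-2b_{xx}.
\]
Here vector subscripts denote directional derivatives, and everything is evaluated at $y=x$. At the point $\infty$ of the cyclic $(4,5)$-curve this becomes
\[
\wp_{6666}=6\wp_{66}^2-3\wp_{55}+4\wp_{46},
\]
which is the first 4-index relation of \cite{EE}.

\begin{remark}
The expression $\cL\,dx^3dy^3$ does not depend on the local parameters. It is a symmetric form on $C\times C$ whose only pole is the double pole just found. For $g\geq2$ its coefficients therefore span a space of dimension at most $\binom{5g-4}{2}+7g-7=\frac12(g-1)(25g-6)$.
\end{remark}

\section{Formal solutions}\label{SECformal}

Let $R$ be any commutative $k$-algebra. In this section $\tau\in R[[u_1,\dots,u_g]]$ is a series with constant term $1$, such that $\cL$ vanishes when each $\wp_I$ is replaced by $-\p_I\log\tau$. We make no assumption of periodicity. We calculate in power series rings with the differences $x-y$, $x-z,\dots$ inverted, which is permissible since these are not zero divisors. Put
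\[
F(x,y)=E(x,y)\,\tau(u+[x]+[y]),\qquad S(x,y)=\frac{\tau(u+[x]-[y])}{\tau(u)E(x,y)} .
\]
We first show that $\tau$ must satisfy the trisecant identity.

\begin{lemma}\label{tri}
We have $F(x,w)F(z,y)-F(x,z)F(w,y)=F(x,y)F(z,w)$.
\end{lemma}
\begin{proof}
The series $N=FF_{xy}-F_xF_y$ has constant term $1$, so it is a unit. As in Proposition \ref{holds}, the hypothesis says that $\Phi=\p_x\p_y\log F=N/F^2$ satisfies $\p_x\p_y\log\Phi=-2\Phi$. This means that $\p_x\p_y\log N=0$. Sylvester's determinant identity gives
\[
NN_{xy}-N_xN_y=F\det\big(\p_x^i\p_y^jF\big)_{0\leq i,j\leq2},
\]
so the determinant on the right vanishes. Its leading $2\times2$ minor is the unit $N$. Hence there are power series $\kappa_0,\kappa_1$ with
\[
\p_y^jF_{xx}=\kappa_0\,\p_y^jF+\kappa_1\,\p_y^jF_x,\qquad j=0,1,2 .
\]
Differentiate the equations for $j=0,1$ with respect to $y$, and subtract those for $j=1,2$. This gives a homogeneous linear system for $\p_y\kappa_0,\p_y\kappa_1$ with determinant $N$. So $\kappa_0$ and $\kappa_1$ do not depend on $y$.

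Since $R$ contains $\Q$, the equation $\varphi''=\kappa_0\varphi+\kappa_1\varphi'$ has a basis of solutions $\varphi_0=1+O(x^2)$ and $\varphi_1=x+O(x^2)$ over $R[[u]]$. The series $F$ solves this equation in $x$, and by antisymmetry also in $y$. Therefore
\[
F(x,y)=\tau(u)\big(\varphi_1(x)\varphi_0(y)-\varphi_0(x)\varphi_1(y)\big).
\]
The lemma is now the Pl\"ucker relation for $2\times2$ determinants.
\end{proof}

\begin{lemma}\label{dfay}
With $\Omega$ formed from $\tau$, we have
\begin{align}
S(x,y)S(y,x)&=-\Omega(x,y), \label{two}\\
\frac{S(x,z)S(z,y)}{S(x,y)}&=\int_x^yB(z,t)\,dt-D_z\log S(x,y). \label{three}
\end{align}
\end{lemma}
\begin{proof}
Let $F_1,F_2$ be the derivatives of $F$ in its two arguments. Note that $F_2(z,z)=-\tau(u+2[z])$. Differentiating Lemma \ref{tri} in $w$ at $w=z$ gives
\begin{equation}\label{step}
F_2(x,z)F(z,y)-F(x,z)F_1(z,y)=-F(x,y)\,\tau(u+2[z]).
\end{equation}
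Divide by $-F(x,z)F(z,y)$ and replace $u$ by $u-[y]-[z]$. The right side becomes the left side of (\ref{three}). The left side becomes
\[
\p_z\log\frac{E(z,y)}{E(z,x)}+D_z\log\tau(u)-D_z\log\tau(u+[x]-[y]),
\]
which is the right side of (\ref{three}).

Next differentiate (\ref{step}) in $y$ at $y=x$, and use the antisymmetry of $F$. We obtain $N(x,z)=\tau(u+2[x])\tau(u+2[z])$. Substitute this in $\Phi=N/F^2$ and replace $u$ by $u-[x]-[y]$ to get (\ref{two}).
\end{proof}

\section{Equations for the affine Jacobian}\label{SECmodel}

\begin{definition}
A \emph{kernel} over $R$ is an expression $S(x,y)=e(x,y)/(x-y)$ with $e\in R[[x,y]]$ and $e(x,x)=1$. It is \emph{admissible} if the coefficient of every monomial $x^iy^j$ in $S(x,z)S(z,y)$ is a global element of $R((z))$. The kernels $S(x,y)$ and $h(x)S(x,y)/h(y)$, for $h\in1+zR[[z]]$, are called \emph{equivalent}.
\end{definition}

Equivalence preserves admissibility. Each class contains exactly one \emph{normalised} kernel, meaning one with $e(0,y)=1$. Its numerator is
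\begin{equation}\label{norm}
e^\circ(x,y)=e(0,x)\,e(x,y)/e(0,y).
\end{equation}
The conditions defining a normalised admissible kernel are polynomial equations in the coefficients of $e^\circ$. Let $\cT$ be the $k$-algebra with these generators and relations. Homomorphisms $\cT\to R$ then correspond to classes of admissible kernels over $R$.

In setting (I), let $\cA$ be the ring of Abelian functions with poles only on $\Theta$. It is the coordinate ring of the affine variety $J\setminus\Theta$. For $u\notin\Theta$ put
\[
S_u(x,y)=\frac{\sigma(u+[x]-[y])}{\sigma(u)E(x,y)}.
\]
This is the Szeg\H{o} kernel of the line bundle $L_u$ of degree $g-1$ corresponding to $u$ (see \cite{Fay,BB}). That is, it is the section of $L_u\boxtimes(K_C\otimes L_u^{-1})$ whose only singularity is a simple pole of residue one on the diagonal.

\begin{proposition}\label{krich}
In setting (I) there is an isomorphism $\cT\to\cA$ under which the point $u$ corresponds to the class of $S_u$. In setting (II) the ring $\cT$ is flat over $k$.
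\end{proposition}
\begin{proof}
We first translate kernels into subspaces. Write
\[
S(z,y)=\frac1{z-y}+r(z,y)=\sum_{j\geq0}\psi_j(z)y^j,\qquad \psi_j=z^{-j-1}+O(1).
\]
The $\psi_j$ span a submodule $W$ with $W\oplus R[[z]]=R((z))$. Every such complement comes from exactly one kernel, and equivalence replaces $W$ by $hW$.

The coefficients of the powers of $x$ in $S(x,z)$ span another complement $W'$. We have
\[
\Res_{z=0}S(x,z)S(z,y)\,dz=-r(x,y)+r(x,y)=0 .
\]
So the annihilator of $W'$ under the residue pairing contains $W$. It meets $R[[z]]$ in zero, and hence equals $W$. Therefore $S$ is admissible if and only if $A_CW\subset W$.

We now apply Krichever's correspondence. To see that it holds over every ring $R$ we project to the line, as in \cite{Bea}. Choose $f=z^{-d}+\cdots$ in $A_C$ with $d>0$, taking $f=X$ in setting (II). It defines a finite flat map $C\to\mathbb{P}^1$.

Suppose that $A_CW\subset W$. Comparing leading terms shows that $\psi_0,\dots,\psi_{d-1}$ form a basis of $W$ over $R[f]$, and that $\psi_0/f,\dots,\psi_{d-1}/f$ form a basis of $R[[z]]$ over $R[[1/f]]$. So $W$ and $R[[z]]$ glue to the bundle $\cO(-1)^d$ on $\mathbb{P}^1_R$. The action of $f_*\cO_C$ extends over infinity because it preserves $R[[z]]$. We obtain a finitely presented $R$-flat sheaf $L$ on $C_R$ with no cohomology, together with a formal trivialisation along $\infty$. Its fibres have rank one. They are torsion-free, because over each residue field of $R$ the module $W$ embeds in the field of Laurent series.

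Conversely, let $L$ be a finitely presented flat family of torsion-free sheaves of rank one with no cohomology, trivialised along the section $\infty$. It is invertible near $\infty$, so the trivialisation extends to a formal one, uniquely up to $1+zR[[z]]$. As the cohomology vanishes, $H^0(L(j\infty))$ maps isomorphically to $z^{-j}R[[z]]/R[[z]]$ for each $j$. So the sections of $L$ away from $\infty$ form an $A_C$-stable complement $W$. The sections $\psi_0,\dots,\psi_{d-1}$ trivialise $f_*L\otimes\cO(1)$, since they do so on each fibre. Thus the two constructions are mutually inverse.

It follows that $\Spec\cT$ is the open subscheme of the compactified Picard scheme \cite{AK} on which the cohomology vanishes. In setting (I) this is $J\setminus\Theta$. The coefficients $\psi_j$ of $S_u$ are sections of $L_u$ away from $\infty$, so $S_u$ corresponds to $L_u$.

In setting (II) we use \cite[Theorem 9]{AIK}: the compactified Picard scheme of a flat projective family of geometrically integral curves, lying in a smooth family of surfaces, is flat over the base. Our curves lie in the smooth locus of the weighted plane $\mathbb{P}(1,n,s)$. They are all integral because $Y^n-X^s$ is irreducible.
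\end{proof}

We can now describe $J\setminus\Theta$ by finitely many equations that involve no base point. Consider the forms $a(x,y,z)\,dxdydz$ on $C^3$ that are invariant under cyclic permutations, have at most simple poles on the three diagonals, and are holomorphic elsewhere. Put
\[
\alpha=(x-y)(y-z)(z-x)\,a,\qquad \Omega_a(x,y)=\Res_{z=x}a(x,z,y)\,dz .
\]
The function $\alpha(x,x,x)$ is holomorphic on $C$, and hence constant. The forms for which it equals $1$ make up a finite-dimensional affine space $\mathbb{A}$.

\begin{theorem}\label{model}
For every smooth curve $C$, the map
\[
u\mapsto a_u=S_u(x,y)S_u(y,z)S_u(z,x)
\]
is a closed embedding of $J\setminus\Theta$ in $\mathbb{A}$. The ideal of its image is generated by the coefficients of the cubic identity
\begin{equation}\label{cocycle}
\Omega_a(y,w)\,a(x,y,z)\,a(x,z,w)=\Omega_a(x,z)\,a(x,y,w)\,a(y,z,w).
\end{equation}
\end{theorem}
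\begin{proof}
Let $Z\subset\mathbb{A}$ be the subscheme defined by (\ref{cocycle}). The coordinates of $a_u$ are Abelian functions with poles of order at most three on $\Theta$. Also $\Omega_{a_u}=-S_u(x,y)S_u(y,x)$, so $a_u$ satisfies (\ref{cocycle}). This gives a morphism $J\setminus\Theta\to Z$.

Let $a$ be a point of $Z$ with values in a ring $R$, and expand it at $\infty$. Put $\rho(x,y)=\alpha(x,x,y)=(x-y)^2\Omega_a$. Then $\alpha$ and $\rho$ are units, and (\ref{cocycle}) reads
\begin{equation}\label{cocycle2}
\rho(y,w)\,\alpha(x,y,z)\,\alpha(x,z,w)=\rho(x,z)\,\alpha(x,y,w)\,\alpha(y,z,w).
\end{equation}
Setting $z=y$ and $w=x$ shows that $\rho$ is symmetric. Setting $w=y$ then gives
\[
\alpha(x,y,z)\,\alpha(x,z,y)=\rho(x,y)\rho(y,z)\rho(z,x).
\]
Define $e(x,y)=\alpha(0,x,y)/\rho(0,y)$. Then $e(x,x)=e(0,y)=1$, and the last equation gives $e(x,y)e(y,x)=\rho(x,y)$. Equation (\ref{cocycle2}) at the four points $0,x,y,z$ now becomes
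\[
\alpha(x,y,z)=e(x,y)\,e(y,z)\,e(z,x).
\]
For the kernel $S=e/(x-y)$ we therefore have
\[
S(x,z)S(z,y)=(y-x)\,a(x,z,y)/e(y,x).
\]
The Taylor coefficients of the right side in $x,y$ are $R$-linear combinations of differentials in $z$ regular away from $\infty$. So $S$ is admissible.

By Proposition \ref{krich} we have constructed a morphism $Z\to J\setminus\Theta$. It is injective on $R$-points for every $R$, since $e$ determines $a$. It also has the right inverse $u\mapsto a_u$. Hence it is an isomorphism.
\end{proof}

\section{Completeness of the equations}\label{SECcomplete}

\begin{theorem}\label{complete}
In both settings $\cJ=\cI$. That is, every relation between the $\wp$-functions is a combination, with multipliers in $\cP$, of the coefficients of (\ref{L}) and their derivatives. Moreover $\cP/\cI\cong\cT$, and in setting (I) this ring is $\cA$.
\end{theorem}
\begin{proof}
Let $R=\cP/\cI$. The Taylor map $r\mapsto\sum_I\p_Ir\,u^I/I!$ is a ring homomorphism $R\to R[[u]]$ which takes $\p_i$ to $\p/\p u_i$. It sends $\wp_I$ to $-\p_I\log\tau$, where
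\[
\tau(u)=\exp\Big(-\sum_{|I|\geq2}\wp_I\,u^I/I!\Big).
\]
So Section \ref{SECformal} applies to $\tau$. Let $S=e/(x-y)$ be the kernel defined there.

\medskip\noindent\emph{Step 1: the kernel is admissible.}
By (\ref{three}),
\[
(x-y)S(x,z)S(z,y)=e(x,y)\int_x^yB(z,t)\,dt-\sum_i\nu_i(z)\,\p_ie(x,y).
\]
Set $u=0$. The coefficients of the right side in $x,y$ are global, and $x-y$ is not a zero divisor. So $S|_{u=0}$ is admissible, and defines a homomorphism $\pi:\cT\to R$.

\medskip\noindent\emph{Step 2: the map $\pi$ is surjective.}
Its image $R_0$ is generated by the coefficients of $e^\circ|_{u=0}$. Up to a factor in $k[[x,y]]$, the series $e^\circ$ is
\[
\frac{\tau(u-[x])\,\tau(u+[x]-[y])}{\tau(u)\,\tau(u-[y])}.
\]
When we expand the logarithm of this quotient about $u$, the derivatives of $\log\tau$ of orders $0$ and $1$ cancel. So each coefficient of $e^\circ$ is a polynomial in the higher derivatives, and is therefore the Taylor series of its value at $u=0$. In particular, applying the derivation $\p_i$ of $R$ to $e^\circ|_{u=0}$ gives $(\p e^\circ/\p u_i)|_{u=0}$.

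The left side of (\ref{three}) is unchanged when $S$ is replaced by an equivalent kernel. Hence at $u=0$ the power series $(x-z)(z-y)D_z\log e(x,y)$ has coefficients in $R_0$. Multiplication by $(x-z)(z-y)$ is injective on power series with coefficients in the group $R/R_0$, so $D_z\log e(x,y)$ also has coefficients in $R_0$. By (\ref{norm}) the same holds for $D_z\log e^\circ$. Since the $U_j$ generate $k^g$, it holds for each $\p_i\log e^\circ$. Thus $R_0$ is closed under the $\p_i$.

Equation (\ref{two}) reads $e^\circ(x,y)e^\circ(y,x)=(x-y)^2\Omega$. It shows in the same way that $R_0$ contains every $\wp_{ij}$. So $R_0$ contains every $\wp_I$, and $R_0=R$.

\medskip\noindent\emph{Step 3: setting (I).}
Proposition \ref{holds} gives a map $R\to\cA$ with kernel $\cJ/\cI$. Evaluating at a point $u_0\notin\Theta$ turns $\tau(u)$ into $\sigma(u_0+u)/\sigma(u_0)$ times the exponential of a linear form. It therefore turns $S|_{u=0}$ into a kernel equivalent to $S_{u_0}$. So the composite $\cT\to R\to\cA$ is the isomorphism of Proposition \ref{krich}. Since $\pi$ is surjective, both maps are isomorphisms.

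\medskip\noindent\emph{Step 4: setting (II).}
Suppose that $\pi(t)\in\cJ/\cI$. Give the $\mu_{\alpha\beta}$ algebraically independent complex values. This embeds $k$ in $\C$ and defines a smooth curve. Our constructions commute with this change of ring, so Step 3 shows that $t$ maps to zero in $\cT\otimes_k\C$. But $\cT$ is flat over $k$, so it embeds in $\cT\otimes_k\C$. Hence $t=0$. It follows that $\pi$ is injective and that $\cJ=\cI$.
\end{proof}

\begin{corollary}\label{gen}
The ring $\cP/\cJ$ is generated over $k$ by the $\wp_{ij}$ and $\wp_{ijk}$. In particular, on any Jacobian, every Abelian function with poles only on $\Theta$ is a polynomial in the 2-index and 3-index $\wp$-functions.
\end{corollary}
\begin{proof}
With $S$ as in the last proof, put $a=S(x,y)S(y,z)S(z,x)$. Multiply (\ref{three}) by (\ref{two}), and add the same equation with $x$ and $y$ exchanged. This gives
\[
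a(x,y,z)+a(x,z,y)=D_z\Omega(x,y)=-\wp(x,y,z).
\]
The product of the two terms on the left is given by (\ref{two}). Hence
\[
a^2+\wp(x,y,z)\,a-\Omega(x,y)\Omega(y,z)\Omega(z,x)=0 .
\]
The series $\alpha=(x-y)(y-z)(z-x)a$ has constant term $1$. This equation therefore determines its coefficients recursively, as polynomials in the $\wp_{ij}$ and $\wp_{ijk}$. Finally $e^\circ(x,y)=\alpha(0,x,y)/\alpha(0,0,y)$, and the coefficients of $e^\circ$ generate the ring.
\end{proof}

\begin{corollary}\label{sol}
Let $C$ be smooth, and let $\tau\in\C[[u]]$ be an invertible series whose logarithmic derivatives satisfy (\ref{main}). Then $\tau(u)=e^{\ell(u)}\sigma(u+u_0)$, where $u_0\notin\Theta$ and $\ell$ is a polynomial of degree at most one.
\end{corollary}
\begin{proof}
The numbers $-\p_I\log\tau(0)$ define a complex point of $\Spec(\cP/\cI)=J\setminus\Theta$. If this point is $u_0$, then $\log\tau(u)$ and $\log\sigma(u+u_0)$ have the same derivatives of order two and higher.
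\end{proof}

\begin{remark}
For no smooth curve is $\cJ$ generated by relations of order three and their derivatives. Choose a half-period $u_0$ with $\sigma(u_0)\neq0$. The $\wp_{ijk}$ are odd, so they vanish at $u_0$. Hence $\tau=\exp\big(-\frac12\sum\wp_{ij}(u_0)u_iu_j\big)$ satisfies every relation between the 2-index and 3-index functions. It is not of the form in Corollary \ref{sol}, since it has no zeros.
\end{remark}

\section{Relations between the $Q$-functions}\label{SECQ}

In this section $\sigma$ is a $\theta$-function defining a principal polarisation on any Abelian variety $\C^g/\Lambda$. Thus
\[
\sigma(u+\lambda)=\exp\big(\eta_\lambda(u)+c_\lambda\big)\sigma(u),\qquad\lambda\in\Lambda,
\]
where the linear form $\eta_\lambda$ depends additively on $\lambda$. Let $\cS$ be the polynomial ring over $\C$ in symbols for $\sigma$ and all its derivatives. Let $\cK\subset\cS$ be the ideal of polynomials that vanish on the function $\sigma$.

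\begin{definition}
For an even polynomial $h$ put
\[
h(\Delta)\,\sigma\cdot\sigma=h(\p_v)\,\sigma(u+v)\sigma(u-v)\big|_{v=0}\ \in\cS .
\]
We call this a \emph{Hirota relation} if it lies in $\cK$.
\end{definition}

The $Q$-functions of \cite{Ba,EE} are $Q_I=-(\Delta_I\,\sigma\cdot\sigma)/2\sigma^2$, with $Q_{ij}=\wp_{ij}$. So a Hirota relation is the same as a linear relation between $1$, the $\wp_{ij}$ and the higher $Q$-functions. Let $\cW$ be the span of the functions $v\mapsto\sigma(a+v)\sigma(a-v)$ for $a\in\C^g$. It is finite-dimensional, since it consists of $\theta$-functions of order two. The polynomial $h$ gives a Hirota relation exactly when $h(\p_v)|_{v=0}$ annihilates $\cW$.

\begin{lemma}\label{gauge}
If $P\in\cK$, then each homogeneous part of $P$ vanishes on $e^\ell\sigma$ for every linear form $\ell$.
\end{lemma}
\begin{proof}
Let $K$ be the field of Abelian functions and let $\zeta_i=\p_i\log\sigma$. The value of $P$ on $\sigma$ is a polynomial in $\sigma,\zeta_1,\dots,\zeta_g$ over $K$. Its value on $ce^\ell\sigma$ is the same polynomial evaluated at $ce^\ell\sigma$ and $\zeta_i+\p_i\ell$. So it suffices to show that $\sigma,\zeta_1,\dots,\zeta_g$ are algebraically independent over $K$.

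The $\eta_\lambda$ span the dual of $\C^g$. Otherwise some directional derivative of $\log\sigma$ would be an Abelian function with at most a simple pole on $\Theta$. It would be constant, and the ample divisor $\Theta$ would be invariant in that direction. So the group of the $\eta_\lambda$ is Zariski dense. Translation by $\lambda$ fixes $K$ and adds $\eta_\lambda$ to $\zeta$. Hence the $\zeta_i$ are algebraically independent over $K$.

Suppose that $\sigma$ has degree $d$ over the differential field $K(\zeta)$. Differentiating its minimal polynomial shows that the constant term is a constant multiple of $\sigma^d$, so $\sigma^d\in K(\zeta)$. Then for general $u$ the value $\sigma(u+j\lambda)^d$ is a rational function of the integer $j$. The ratio of consecutive values is $\exp\big(d\,\eta_\lambda(u+j\lambda)+d\,c_\lambda\big)$, and it must tend to $1$ as $j\to\infty$. If $\eta_\lambda\neq0$ this cannot hold at two general points $u$.
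\end{proof}

Let $Y_m=\{(y_1,\dots,y_m)\in(\C^g)^m:\sum y_i=0\}$. Let $M_m$ be the space of formal power series on $Y_m$ with the following property. For each pair $i\neq j$, if we write $y_i=c+v$ and $y_j=c-v$, then the series is a finite sum of elements of $\cW$, in the variable $v$, multiplied by series in the remaining variables.

\begin{lemma}\label{prod}
For $m\geq2$ the space $M_m$ has dimension $m^g$, and is spanned by the products $\prod_i\sigma(a+y_i)$ with $a\in\C^g$.
\end{lemma}
\begin{proof}
The products lie in $M_m$, and we first find the dimension of their span. As functions of $a$, with $y\in Y_m$ as parameter, they are $\theta$-functions of order $m$. Their span is preserved by the operators $\varphi(a)\mapsto e^{-\eta_\lambda(a)}\varphi(a+\lambda/m)$. To see this, add $\lambda/m$ to every $y_i$ and then subtract $\lambda$ from $y_1$. These operators give the action of the theta group, which is irreducible \cite[Chapter 6]{BL}. So this span has dimension $m^g$. The rank of a function of two arguments is the same from either side, so the products also span a space of dimension $m^g$ as functions of $y$. This proves the case $m=2$.

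Now let $m>2$ and $G\in M_m$. We show by induction that $G$ is entire. Write $y_i=y_i'+t$ for $i<m$ and $y_m=-(m-1)t$, with $y'\in Y_{m-1}$. The coefficient of each monomial in $t$ lies in $M_{m-1}$. Hence
\[
G=\sum_\beta G_\beta(y')f_\beta(t),
\]
where the $G_\beta$ are finitely many linearly independent entire functions and the $f_\beta$ are formal series.

Restrict to the subspace $y=(0,\dots,0,v,-v)$. Here $t=v/(m-1)$, and $y'=y'(v)$ is linear in $v$. By the condition for the pair $(m-1,m)$, every derivative of $G$ restricts to an entire function of $v$. So for every $I$ the series
\[
\sum_\beta(\p_IG_\beta)\big(y'(v)\big)\,f_\beta\big(v/(m-1)\big)
\]
is entire. The matrix $(\p_IG_\beta)$ has independent columns at every point, because the $G_\beta$ are independent analytic functions. Cramer's rule at $v=0$ shows that the $f_\beta$ converge and extend meromorphically. Cramer's rule at any other point shows that they have no pole there.

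Since $G$ is entire, the condition for the pair $(i,j)$ shows that it transforms like $\prod_l\sigma(y_l)$ under $(y_i,y_j)\mapsto(y_i+\lambda,y_j-\lambda)$. These translations generate $Y_m\cap\Lambda^m$. So $G$ is a section of the restriction of the product polarisation to $Y_m/(Y_m\cap\Lambda^m)$. The Riemann form of this bundle is the principal form tensored with the Cartan matrix of type $A_{m-1}$, which has determinant $m$. The bundle therefore has $m^g$ independent sections, and $\dim M_m\leq m^g$.
\end{proof}

\begin{theorem}\label{hirota}
For any principally polarised Abelian variety, the ideal $\cK$ is generated by the Hirota relations and their derivatives.
\end{theorem}
\begin{proof}
By Lemma \ref{gauge} the ideal $\cK$ is homogeneous. It contains no non-zero linear element $p(\p)\sigma$, since $p(\p+\ell)\sigma=0$ for all $\ell$ forces $p=0$. Let $P\in\cK$ have degree $m\geq2$. We must show that $P$ is killed by every linear functional on $\cS_m$ that kills the ideal in the statement.

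A functional on $\cS_m$ is given by a symmetric formal series $\Xi(x_1,\dots,x_m)$ with $x_i\in\C^g$, through
\[
\langle\p_{I_1}\sigma\cdots\p_{I_m}\sigma,\ \Xi\rangle=\big(\p_{I_1}\otimes\dots\otimes\p_{I_m}\big)\Xi(0).
\]
Write $x_1=c+v$ and $x_2=c-v$. If $\Xi$ kills all multiples of derivatives of Hirota relations, then each of its coefficients in $c,x_3,\dots,x_m$ lies in $\cW$. By symmetry the same holds for every pair of variables.

Now write $x_i=t+y_i$ with $y\in Y_m$. The coefficients of $\Xi$ in $t$ lie in $M_m$. By Lemma \ref{prod} we can choose points $a_l$ such that the series $\Pi_l=\prod_i\sigma(a_l+t+y_i)$ give a basis of $M_m$ at $t=0$. The $\Pi_l$ then form a basis of $M_m\otimes\C[[t]]$ over $\C[[t]]$. Hence $\Xi=\sum_lf_l(t)\Pi_l$ for some series $f_l$.

The number $\langle P,e^{m\ell(t)}\Pi_l\rangle$ is the value of $P$ on $e^{\ell(u)}\sigma(a_l+u)$ at $u=0$. It vanishes for all $\ell$, by Lemma \ref{gauge}. So $P$ pairs to zero with every $t^I\Pi_l$. As $P$ has finite order, $\langle P,\Xi\rangle=0$.
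\end{proof}

\begin{corollary}\label{Qcor}
For any principally polarised Abelian variety, the ideal of relations between the $\wp$-functions is generated by the linear relations between $1$ and the $Q$-functions, together with their derivatives.
\end{corollary}
\begin{proof}
We have $\cS[\sigma^{-1}]=\cP[\sigma^{\pm1},\zeta_1,\dots,\zeta_g]$, and a Hirota relation has the form $\sigma^2Q$ with $Q\in\cP$. Any relation in $\cP$, multiplied by a power of $\sigma$, lies in $\cK$. Apply Theorem \ref{hirota}, and then set $\sigma=1$ and $\zeta_i=0$.
\end{proof}

\section{The KP hierarchy}\label{SECKP}

We return to a smooth curve $C$, in setting (I). For $t=(t_1,t_2,\dots)$ put
\[
U(t)=\sum_jt_jU_j,\qquad q(t)=\tfrac12\sum_{j,l}b_{jl}t_jt_l,\qquad\{z\}=\big(z,\tfrac12z^2,\tfrac13z^3,\dots\big).
\]
For every $a\in\C^g$ the series $\tau(t)=e^{q(t)}\sigma(a+U(t))$ satisfies the bilinear identity of the KP hierarchy (see \cite{SW,N2,EEG}),
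\[
\Res_{z=0}\ z^{-2}\exp\Big(\sum_j(t_j-t_j')z^{-j}\Big)\,\tau(t-\{z\})\,\tau(t'+\{z\})\,dz=0 .
\]
Taking $t'=-t$, we see that every $G\in\cW$ satisfies
\begin{equation}\label{bil}
\Res_{z=0}\Psi_G\,dz=0,\qquad
\Psi_G=z^{-2}\exp\Big(2\sum_jt_jz^{-j}+2q(t-\{z\})\Big)\,G\big(U(t)-[z]\big).
\end{equation}
For an even series $G$, the coefficient of a monomial in $t$ in this residue has the form $h(\p_v)G(0)$. The even polynomial $h$ is computed from finitely many of the $U_j$ and $b_{jl}$. We call the resulting Hirota relations the \emph{KP relations} of $C$.

\begin{theorem}\label{KP}
Every Hirota relation for the $\sigma$-function of $C$ is a linear combination of KP relations. Consequently the KP relations and their derivatives generate the ideal $\cK$.
\end{theorem}
\begin{proof}
By duality it suffices to show that every even formal series $G$ satisfying (\ref{bil}) lies in $\cW$. Since $\dim\cW=2^g$ by Lemma \ref{prod}, we need only show that these series form a space of dimension at most $2^g$.

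Let $f\in A_C$, and write $f=\sum_{j\geq1}f_jz^{-j}+f_+(z)$ with $f_+$ regular. Since $\nu$ and $B$ are global,
\[
\sum_jf_jU_j=0,\qquad f_+'(z)+\sum_{j,l}f_jb_{jl}z^{l-1}=0 .
\]
It follows that the operator $\sum_jf_j\,\p/\p t_j$ multiplies $\Psi_G$ by $2f(z)$ plus a term independent of $z$. Applying this operator to (\ref{bil}) gives $\Res f\Psi_G\,dz=0$. So every coefficient of $\Psi_G$ in $t$ is global.

Now put $z=z_1$ and $t=-\{z_2\}-\dots-\{z_g\}$. Then $\exp(2\sum_jt_jz^{-j})$ becomes $\prod_{i\geq2}(1-z_i/z_1)^2$. After multiplication by a factor independent of $z_1$, the series $\Psi_G$ becomes
\[
T_G=\prod_iz_i^{-2g}\ \prod_{i<j}(z_i-z_j)^2\ \exp\Big(2q\big(\textstyle\sum_i\{z_i\}\big)\Big)\ G\big(\textstyle\sum_i[z_i]\big).
\]
Let $M=K_C(2g\infty)$. As a series in $z_2,\dots,z_g$, the form $T_G\,dz_1$ has all its coefficients in the finite-dimensional space $H^0(C,M)$. Since $T_G$ is symmetric, it defines a symmetric element of $H^0(C,M)^{\otimes g}$, and this element vanishes to second order on the diagonals. It is thus a section of $M^{(g)}(-\mathfrak{d})$ on $\Sym^gC$. Here $M^{(g)}$ is the descent of $M^{\boxtimes g}$, and $\mathfrak{d}$ is the diagonal divisor.

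Let $\xi$ be the class of $\infty+\Sym^{g-1}C$, and let $\vartheta$ be the pull-back of the class of $\Theta$ under the Abel map. Then $M^{(g)}$ has class $(4g-2)\xi$, and $\mathfrak{d}$ has class $(4g-2)\xi-2\vartheta$ by \cite[Chapter VIII, \S5]{ACGH}. So $M^{(g)}(-\mathfrak{d})$ has class $2\vartheta$. The Abel map is birational and identifies the Picard varieties of $\Sym^gC$ and $J$. Our bundle is therefore the pull-back of a bundle algebraically equivalent to $\cO(2\Theta)$, and it has $2^g$ independent sections.

Finally, $G\mapsto T_G$ is injective. Suppose that $G(\sum[z_i])=0$. Since $\det(\nu_i(z_j))\neq0$, the chain rule shows that every first derivative of $G$ satisfies the same equation. Repeating this, all the derivatives of $G$ vanish at the origin. This proves the first statement, and the second follows from Theorem \ref{hirota}.
\end{proof}

Thus all the linear relations between the $Q$-functions can be read from (\ref{bil}), without a series expansion of $\sigma$. The number $2^g$ in the proof is also the dimension of the space of level one conformal blocks for $\mathfrak{sl}_2$. The first statement of Theorem \ref{KP} is closely related to the known identification of these blocks with $\theta$-functions of order two \cite{Bea2,BeL}.

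\begin{corollary}
For every smooth curve, finitely many KP relations, written in terms of the $\wp$-functions, generate $\cJ$ together with their derivatives.
\end{corollary}
\begin{proof}
By Theorem \ref{complete}, the ideal $\cJ$ is generated by finitely many elements and their derivatives. By Corollary \ref{Qcor} and Theorem \ref{KP}, each of these elements follows from finitely many KP relations.
\end{proof}

\begin{remark}
Theorems \ref{hirota} and \ref{KP} concern a fixed Abelian variety or smooth curve over $\C$. Polynomial dependence of the multipliers on the curve constants has been proved here only for equation (\ref{main}).
\end{remark}

\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{AIK} A.~Altman, A.~Iarrobino and S.~Kleiman. Irreducibility of the compactified Jacobian. In \emph{Real and Complex Singularities (Oslo, 1976)}, 1--12. Sijthoff and Noordhoff, 1977.

\bibitem{AK} A.~Altman and S.~Kleiman. Compactifying the Picard scheme. \emph{Adv. Math.} 35 (1980), 50--112; Part II, \emph{Amer. J. Math.} 101 (1979), 10--41.

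\bibitem{An} G.~W.~Anderson. Abeliants and their application to an elementary construction of Jacobians. \emph{Adv. Math.} 172 (2002), 169--205.

\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~A.~Griffiths and J.~Harris. \emph{Geometry of Algebraic Curves I}. Springer, 1985.

\bibitem{Ba} H.~F.~Baker. \emph{An Introduction to the Theory of Multiply Periodic Functions}. Cambridge University Press, 1907.

\bibitem{BEGO} S.~Baldwin, J.~C.~Eilbeck, J.~Gibbons and Y.~\^Onishi. Abelian functions for cyclic trigonal curves of genus four. arXiv:math/0612654.

\bibitem{Bar} I.~Barsotti. Le equazioni differenziali delle funzioni theta. \emph{Rend. Accad. Naz. Sci. XL} 101 (1983), 227--276.

\bibitem{Bea2} A.~Beauville. Fibr\'es de rang 2 sur une courbe, fibr\'e d\'eterminant et fonctions th\^eta. \emph{Bull. Soc. Math. France} 116 (1988), 431--448.

\bibitem{Bea} A.~Beauville. Jacobiennes des courbes spectrales et syst\`emes hamiltoniens compl\`etement int\'egrables. \emph{Acta Math.} 164 (1990), 211--235.

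\bibitem{BeL} A.~Beauville and Y.~Laszlo. Conformal blocks and generalized theta functions. \emph{Comm. Math. Phys.} 164 (1994), 385--419.

\bibitem{BB} D.~Ben-Zvi and I.~Biswas. Theta functions and Szeg\H{o} kernels. \emph{Int. Math. Res. Not.} (2003), 1305--1340.

\bibitem{Be} J.~Bernatska. Abelian function fields on Jacobian varieties. arXiv:2412.05455.

\bibitem{BL} C.~Birkenhake and H.~Lange. \emph{Complex Abelian Varieties}, second edition. Springer, 2004.

\bibitem{BEL} V.~M.~Buchstaber, V.~Z.~Enolskii and D.~V.~Leykin. Kleinian functions, hyperelliptic Jacobians and applications. \emph{Rev. Math. Math. Phys.} 10 (1997), 3--120.

\bibitem{Bu} E.~Yu.~Bunkova. Korteweg--de Vries relations in the field of hyperelliptic functions. arXiv:2612.11174.

\bibitem{EEO} J.~C.~Eilbeck, M.~England and Y.~\^Onishi. Abelian functions associated with genus three algebraic curves. arXiv:1008.0289.

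\bibitem{EEG} J.~C.~Eilbeck, V.~Z.~Enolski and J.~Gibbons. Sigma, tau and Abelian functions of algebraic curves. \emph{J. Phys. A} 43 (2010), 455216.

\bibitem{EEMOP} J.~C.~Eilbeck, V.~Z.~Enolski, S.~Matsutani, Y.~\^Onishi and E.~Previato. Abelian functions for trigonal curves of genus three. arXiv:math/0610019.

\bibitem{EE} M.~England and J.~C.~Eilbeck. Abelian functions associated with a cyclic tetragonal curve of genus six. \emph{J. Phys. A} 42 (2009), 095210.

\bibitem{Fay} J.~D.~Fay. \emph{Theta Functions on Riemann Surfaces}. Lecture Notes in Math. 352, Springer, 1973.

\bibitem{KlP} C.~Klein and J.~Pillet. Higher order degenerations of Fay's identities and applications to integrable equations. arXiv:2301.05924.

\bibitem{Mul} M.~Mulase. Cohomological structure in soliton equations and Jacobian varieties. \emph{J. Differential Geom.} 19 (1984), 403--430.

\bibitem{Mu} D.~Mumford. \emph{Tata Lectures on Theta II}. Birkh\"auser, 1984.

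\bibitem{N1} A.~Nakayashiki. On algebraic expressions of sigma functions for $(n,s)$ curves. \emph{Asian J. Math.} 14 (2010), 175--212.

\bibitem{N2} A.~Nakayashiki. Sigma function as a tau function. \emph{Int. Math. Res. Not.} (2010), 373--394.

\bibitem{SW} G.~Segal and G.~Wilson. Loop groups and equations of KdV type. \emph{Publ. Math. IH\'ES} 61 (1985), 5--65.

\bibitem{TT} K.~Takasaki and T.~Takebe. Integrable hierarchies and dispersionless limit. \emph{Rev. Math. Phys.} 7 (1995), 743--808.

\end{thebibliography}
\end{footnotesize}

\end{document}
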